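\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Div}[1]{\operatorname{D}(#1)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CC}{(\mathcal{C})}

\begin{document}
\title[Garside monoids with the exchange property]{Garside monoids with the exchange property and their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homogeneous Garside monoids that satisfy an exchange property. They are the spherical Artin--Tits monoids twisted by diagram automorphisms, just as monoids of $I$-type are twisted free Abelian monoids. Each of them has a finite quotient that takes the place of the Coxeter group. We deduce the classification of the finite generated groups whose weak order is a lattice in which adjacent elements are comparable. In particular, a finite bipartite undirected Cayley graph whose weak order is a lattice is the Cayley graph of a finite Coxeter system.
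\end{abstract}
\maketitle

\section*{Introduction}

A finite Coxeter group carries all the information about its Artin--Tits monoid. The simple elements of the monoid are the elements of the group, and the Hasse diagram of their lattice is the Cayley graph of the group~\cite{BS,Del}. Garside theory~\cite{DP,DDGKM} keeps the lattice and forgets the finite group. Bessis~\cite{Bes} and Dehornoy~\cite[Question~1.1]{Deh1} asked for which Garside monoids such a group can be recovered. Apart from Coxeter groups, the main source of examples is the Yang--Baxter equation. Its finite involutive non-degenerate set-theoretic solutions are encoded by the monoids of $I$-type~\cite{GV,JO}, which are Garside monoids~\cite{Cho}. Chouraqui and Godelle~\cite{CG} attached a finite group to each of them, and determined when it is in bijection with the simple elements. Dehornoy~\cite{Deh1,Deh2} then obtained a bijection in all cases by enlarging the Garside element. These finite groups resemble Coxeter groups in many respects. The present paper explains the resemblance and proves a converse.

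The two families share an \emph{exchange property}. In its basic form, it says that every atom $x$ has a partner $x'$ such that, for $a$ simple, $xa$ fails to be simple exactly when $x'$ left divides $a$. One has $x'=x$ in an Artin--Tits monoid, and $(x,x')$ is a frozen pair in a monoid of $I$-type~\cite[Proposition~2.2]{CG}. Definition~\ref{def:exchange} also allows longer frozen words, so as to cover Dehornoy's Garside elements.

The two families also have a common construction. Let $\Gamma$ be a spherical Coxeter diagram, whose isolated vertices may be given any finite order. Let $A_\Gamma$ be its Artin--Tits group and $W_\Gamma$ the associated finite group. A subgroup of $A_\Gamma\rtimes\Aut(\Gamma)$, or of $W_\Gamma\rtimes\Aut(\Gamma)$, is \emph{regular} if it projects bijectively onto the first factor. The positive elements of a regular subgroup of $A_\Gamma\rtimes\Aut(\Gamma)$ form a \emph{monoid of $\Gamma$-type}. The remaining definitions are given in Section~\ref{sec:background}.

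\begin{thm*}[Theorems~\ref{thm:main}, \ref{thm:quotient}, \ref{thm:sections} and Corollary~\ref{cor:sign}]\

\noindent(1) A homogeneous Garside monoid has the exchange property if and only if it is of $\Gamma$-type for some $\Gamma$. It then has a generating generated group, which is a subgroup of the finite group $W_\Gamma\rtimes\Aut(\Gamma)$.

\noindent(2) Let $W$ be a finite group generated by $X$. The weak order of $(W,X)$ is a lattice in which $w$ and $wx$ are comparable for all $w\in W$ and $x\in X$ if and only if $W$ is a regular subgroup of some $W_\Gamma\rtimes\Aut(\Gamma)$, with its natural generators.

\noindent(3) Assume that the weak order of $(W,X)$ is a lattice and that some morphism $W\to\{\pm1\}$ sends $X$ to $-1$. If $X=X^{-1}$, or if the longest element is the join of $X$, then the Cayley graph of $(W,X)$ is that of a finite Coxeter system.
\end{thm*}

Thus, under the exchange property, Coxeter diagrams and twists of Yang--Baxter type account for everything. This is a Garside counterpart of Matsumoto's characterization of Coxeter groups~\cite{Mat}. Some hypothesis is needed in~(2), since every finite group has a generating set whose weak order is a lattice (Example~\ref{ex:sharp}). We do not classify the lattices that fail the comparability condition.

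The closest earlier results are the following. For diagrams without edges, that is, for monoids of $I$-type, there are characterizations by a presentation~\cite{Cho} and by distributivity of the lattice~\cite{Rum}. Groups modelled on an Artin--Tits group were suggested in~\cite{DDGKM} and studied by Dietzel~\cite{Die}, who describes them by skew braces and classifies them for connected diagrams. There the isomorphism with the lattice of an Artin--Tits group is the hypothesis, whereas here it is the conclusion. Dos Santos, Hohlweg and Trufanov~\cite{DHT} study possibly infinite groups generated by involutions, with a sign character, whose weak order is a meet-semilattice. They prove that in rank three the weak order is that of a Coxeter system, and that this can fail in rank four. By~(3), it holds in every rank for finite groups.

In the proof we attach a Coxeter diagram to each vertex of the Cayley graph of the Garside group. The model is the diagram of a chamber of a simplicial arrangement~\cite{Del,CM}, although no arrangement is available here. The way the lattice of simple elements changes along an edge is close to the flips of~\cite{Nag}. For simplicial arrangements the diagram does vary from chamber to chamber, and the main point is to show that in a group it cannot. We do so by building arbitrarily long simple elements, which are analogues, for a moving diagram, of the long fully commutative words of~\cite{Ste}.

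Section~\ref{sec:background} collects the definitions and checks that monoids of $\Gamma$-type have the exchange property. Section~\ref{sec:structure} proves the converse. Section~\ref{sec:quotients} deals with the finite groups and ends with examples.

\section{Background}\label{sec:background}

\subsection{Garside monoids}\label{sec:garside}

A \emph{homogeneous Garside monoid} is a pair $(M,\Delta)$ with the following properties. The monoid $M$ is cancellative, and is generated by $X=\ell^{-1}(1)$ for some morphism $\ell:M\to\mathbb N$. Left and right divisibility are lattice orders. The left divisors of $\Delta$ coincide with its right divisors, and they form a finite set $\Div\Delta$ containing $X$. The elements of $X$ are the \emph{atoms}, and those of $\Div\Delta$ are \emph{simple}. We do not require $\Delta$ to be minimal.

We use the following standard facts~\cite{DP,DDGKM}. Factors of simple elements are simple. The monoid $M$ embeds in its group of fractions $G$. The order on $G$ given by $u\le v\iff u^{-1}v\in M$ is a lattice order, invariant under left multiplication and under $u\mapsto u\Delta$. Both $M$ and $G$ are presented by $X$ with one relation for each pair of distinct atoms $x,y$. This relation equates a word for $x\vee y$ beginning with $x$ and one beginning with $y$.

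An \emph{edge} is a pair $(u,ux)$ with $u\in G$ and $x\in X$; the edges are the covering relations of $G$. Paths are directed unless stated otherwise. A pair $(u,v)$ is \emph{simple} if $u\le v\le u\Delta$. If $(u,z)$ is simple and $u\le v\le w\le z$, then $(v,w)$ is simple. Replacing $(M,\Delta)$ by $(M^{-1},\Delta^{-1})$ reverses the order, the edges and the simple pairs. We call this \emph{reversal}.

\subsection{Generated groups}\label{sec:generated}

The terminology is that of~\cite{CG}. Let $W$ be a finite group and $X$ a generating set with $1\notin X$. Let $\ell(w)$ be the least length of a positive word in $X$ representing $w$. If $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$, then $u$ is a \emph{left factor} and $v$ a \emph{right factor} of $w$. We then write $u\le w$; this is the \emph{weak order}. Suppose that the left and right factors of $w$ form the same set $F$. The monoid $M_{w,X}$ has generators $\underline u$ for $u\in F$, and relations $\underline u\,\underline v=\underline{uv}$ whenever $uv\in F$ and the lengths add. If $F$ generates $W$, then $(W,X)$ is a \emph{generating generated group} for $M_{w,X}$. If $F=W$, it is a \emph{generating generated section}, or briefly a \emph{section}. Only homogeneous monoids can arise in this way.

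Suppose that the weak order of $(W,X)$ is a lattice, with greatest element $w_0$. The map $w\mapsto w^{-1}w_0$ is an anti-isomorphism from the left factor order to the right factor order. By~\cite{Bes}, $(M_{w_0,X},\underline{w_0})$ is then a homogeneous Garside monoid with atom set $X$. Its simple elements are the $\underline w$, and $\underline u\,\underline v$ is simple if and only if $\ell(uv)=\ell(u)+\ell(v)$. So the sections of Garside monoids are the finite generated groups whose weak order is a lattice.

We shall also use the following criterion.

\begin{prop}[{\cite[Proposition~2.9]{CG}}]\label{prop:criterion}
Let $(M,\Delta)$ be a homogeneous Garside monoid and $\psi$ a morphism from $G$ onto a finite group $W$, with generating set $\psi(X)$. Assume that $\psi$ is injective and preserves lengths on $\Div\Delta$, and that $\psi(\Div\Delta)$ is both the set of left factors and the set of right factors of $\psi(\Delta)$. Then $(W,\psi(X))$ is a generating generated group for $M$.
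\end{prop}

\subsection{The exchange property and monoids of $\Gamma$-type}

Given a permutation $x\mapsto x'$ of $X$, we write $x^{[k]}$ for the word $xx'x''\cdots$ with $k$ letters.

\begin{defn}\label{def:exchange}
The pair $(M,\Delta)$ has the \emph{exchange property} if there are a permutation $x\mapsto x'$ of $X$ and integers $d(x)=d(x')\ge2$ such that, for every atom $x$ and every simple element $a$,
\[
xa\text{ is not simple}\iff (x')^{[d(x)-1]}\le a .
\]
The words $x^{[d(x)]}$, and the elements they represent, are called \emph{frozen}.
\end{defn}

Let $\Gamma=(S,m,d)$, where $m$ is the Coxeter matrix of a finite Coxeter group with generating set $S$, and $d:S\to\{2,3,\dots\}$ takes the value $2$ at every non-isolated vertex of the Coxeter diagram. Let $\Aut(\Gamma)$ be the group of permutations of $S$ preserving $m$ and $d$. Let $A^+_\Gamma$ and $A_\Gamma$ be the Artin--Tits monoid and group of $m$. The quotient $W_\Gamma$ of $A_\Gamma$ by the relations $s^{d(s)}=1$ is the direct product of a finite Coxeter group and of cyclic groups. Let $\Delta_\Gamma$ be the lcm of the non-isolated generators, multiplied by $s^{d(s)-1}$ for each isolated $s$. The following facts hold for Coxeter groups~\cite{BS,Del} and for cyclic groups, hence for their products.
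\begin{enumerate}
\item[(A1)] $(A_\Gamma^+,\Delta_\Gamma)$ is a homogeneous Garside monoid, and $\Div{\Delta_\Gamma}$ maps isomorphically onto the weak order of $(W_\Gamma,S)$.
\item[(A2)] An element of $A_\Gamma^+$ is simple if and only if it has the same length as its image in $W_\Gamma$, if and only if none of its words contains a factor $s^{d(s)}$.
\item[(A3)] For $a$ simple, $sa$ is not simple if and only if $s^{d(s)-1}\le a$.
\end{enumerate}

We write the elements of $A_\Gamma\rtimes\Aut(\Gamma)$ and of $W_\Gamma\rtimes\Aut(\Gamma)$ as $g=(\pi(g),\lambda_g)$, so that
\begin{equation}\label{eq:cocycle}
\pi(gh)=\pi(g)\,\lambda_g(\pi(h)).
\end{equation}
A subgroup is \emph{regular} if $\pi$ maps it bijectively onto the first factor. We then write $\pi^{-1}$ for the inverse bijection, and call $\pi^{-1}(S)$ the set of \emph{natural generators}.

\begin{defn}
The pair $(M,\Delta)$ is \emph{of $\Gamma$-type} if there is a regular subgroup $G$ of $A_\Gamma\rtimes\Aut(\Gamma)$ such that, up to isomorphism, $M=\pi^{-1}(A^+_\Gamma)$ and $\Delta=\pi^{-1}(\Delta_\Gamma)$.
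\end{defn}

When $\lambda$ is trivial, $M$ is an Artin--Tits monoid. When the diagram has no edge, $M$ is a monoid of $I$-type, and all monoids of $I$-type arise in this way~\cite{JO}.

\begin{prop}\label{prop:easy}
A pair of $\Gamma$-type is a homogeneous Garside monoid with group of fractions $G$, and it has the exchange property. Its frozen elements are the $\pi^{-1}(s^{d(s)})$.
\end{prop}

\begin{proof}
By~\eqref{eq:cocycle}, $M$ is a submonoid generated by $X=\pi^{-1}(S)$, the map $\ell\circ\pi$ is additive, and $g^{-1}h\in M$ if and only if $\pi(g)\le\pi(h)$. So $G$ is a lattice. It follows that both divisibility orders of $M$ are lattices and that $G$ is its group of fractions. If $\Delta=gh$ in $M$, then $\lambda_g(\pi(h))$ is simple, so $h\le\Delta$. As $\Delta$ has as many left divisors as right divisors, the two sets coincide.

For $x\in X$, put $d(x)=d(\pi(x))$ and define $x'$ by $\pi(x')=\lambda_x^{-1}(\pi(x))$. Since $\pi(x^{-1})=\pi(x')^{-1}$, the map $x\mapsto x'$ is injective. Induction gives $\pi(x^{[k]})=\pi(x)^k$. The exchange property now follows from (A3) and~\eqref{eq:cocycle}.
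\end{proof}

\section{The structure of monoids with the exchange property}\label{sec:structure}

The object of this section is the converse of Proposition~\ref{prop:easy}.

\begin{thm}\label{thm:main}
A homogeneous Garside monoid has the exchange property if and only if it is of $\Gamma$-type for some $\Gamma$.
\end{thm}

Until the end of the proof, $(M,\Delta)$ is a homogeneous Garside monoid with the exchange property.

\subsection{Lines and parallel edges}

The \emph{successor} of the edge $e=(u,ux)$ is $e^+=(ux,uxx')$, and the \emph{period} of $e$ is $d(x)$. The map $e\mapsto e^+$ is a bijection, whose inverse we write $e\mapsto e^-$. A \emph{line} is a path $(v_k)_{k\in\mathbb Z}$ in which each edge is followed by its successor. All edges of a line have the same period.

\begin{lem}\label{lem:line}
Let $(v_k)$ be a line of period $d$.

\noindent(1) If $(v_1,w)$ is simple, then $(v_0,w)$ is simple if and only if $v_d\not\le w$. In particular $(v_0,v_d)$ is not simple.

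\noindent(2) Let $k\ge1$, and let $(v_0,w)$ and $(v_0,z)$ be simple. If $v_k\le w\vee z$, then $v_k\le w$ or $v_k\le z$.

\noindent(3) If $(w,v_{-1})$ is simple, then $(w,v_0)$ is simple if and only if $w\not\le v_{-d}$.

\noindent(4) An element of $M$ is simple if and only if none of its words has a frozen word as a factor.
\end{lem}

\begin{proof}
(1) The first sentence restates the definition. If $(v_0,v_d)$ were simple, so would be $(v_1,v_d)$, and $w=v_d$ would contradict it.

(2) If $k\ge d$, then $v_k\not\le v_0\Delta$ and there is nothing to prove. Let $k<d$. Applying (1) to the edges $(v_{-1},v_0),\dots,(v_{k-d},v_{k-d+1})$ in turn, we see that $(v_{k-d},w)$ is simple if and only if $v_k\not\le w$. Thus
\begin{equation}\label{eq:split}
v_k\not\le w\iff w\le v_{k-d}\Delta\qquad\text{for $(v_0,w)$ simple and $0<k<d$.}
\end{equation}
The condition on the right is stable under joins.

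(3) The pair $(v_{-1},w\Delta)$ is simple. By~\eqref{eq:split}, with indices shifted by one, $v_0\le w\Delta$ if and only if $w\Delta\not\le v_{-d}\Delta$.

(4) Frozen elements are not simple, by (1). Conversely, take a word for a non-simple element. Its shortest non-simple suffix represents $xa$ with $x$ an atom and $a$ simple, and then $x^{[d(x)]}\le xa$.
\end{proof}

We refer to (2) as \emph{primality}. By (3), reversal preserves the exchange property, the lines and the periods.

For edges $e=(v_0,v_1)$ and $f=(t_0,t_1)$, we write $e\nearrow f$ if $(v_0,t_1)$ is simple, $v_0\le t_0$, $v_1\le t_1$ and $v_1\not\le t_0$. Reversal preserves this relation, with $e$ and $f$ interchanged.

\begin{lem}\label{lem:parallel}
If $e\nearrow f$, then $e$ and $f$ have the same period, $e^+\nearrow f^+$ and $e^-\nearrow f^-$.
\end{lem}

\begin{proof}
Extend $e$ and $f$ to lines $(v_k)$ and $(t_k)$, of periods $d$ and $p$. Since $v_1\not\le t_k$ for $k\le0$, Lemma~\ref{lem:line}(3) shows by induction that $(v_1,t_j)$ is simple for $1\le j\le p$.

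For $0\le j\le p$, let $k(j)$ be the largest $k$ with $v_k\le t_j$. We have $k(0)=0$. Suppose that $k(j+1)>k(j)=k$. Then $t_{j+1}=t_j\vee v_{k+1}$. Primality, used at $v_0$ if $j=0$ and at $v_1$ otherwise, gives $v_{k+2}\not\le t_{j+1}$. Hence $k(j+1)\le k(j)+1$ in all cases.

The pair $(v_0,t_p)$ is not simple, because $(t_0,t_p)$ is not. So $k(p)\ge d$ by Lemma~\ref{lem:line}(1), and $d\le p$. By reversal $d=p$, and therefore $k(j)=j$ for all $j$. The cases $j=1,2$ give $e^+\nearrow f^+$. The last assertion follows by reversal.
\end{proof}

\subsection{Polygons and colours}

The \emph{polygon} spanned by two distinct edges $(u,a)$ and $(u,b)$ is the interval $[u,a\vee b]$.

\begin{lem}\label{lem:polygon}
Let $e=(u,a)$ and $(u,b)$ be distinct edges and $t=a\vee b$.

\noindent(1) The polygon $[u,t]$ consists of two paths from $u$ to $t$, its \emph{sides}, which meet only at their ends. It contains no other edge.

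\noindent(2) Let $u,a,a_2,\dots,t$ be the side beginning with $e$. Write $e^+=(a,a^+)$, and let $(t,t^+)$ be the successor of the last edge of the other side. Then $a^+\ne a_2$ and $a^+\vee a_2=t^+$. So $a,a_2,\dots,t,t^+$ is a side of the polygon spanned by $e^+$ and $(a,a_2)$.
\end{lem}

\begin{proof}
By primality, $a$ and $b$ are the only covers of $u$ in $[u,t]$. A lower cover of $t$ in $[u,t]$ cannot be above both. Two distinct lower covers have join $t$, so by primality at most one of them is not above $a$, and at most one is not above $b$. Hence there are exactly two, one above $a$ only and one above $b$ only. This applies to every polygon.

Let $c$ be the lower cover above $b$, and write $(c,t)^+=(t,t^+)$. We have $e\nearrow(c,t)$, hence $e^+\nearrow(t,t^+)$. Let $a_2$ be any cover of $a$ in $[a,t]$. Then $a_2\neq a^+$, since $a^+\not\le t$. Put $z=a^+\vee a_2\le t^+$, and let $y$ be the lower cover of $z$ above $a_2$. Neither $y$ nor $t$ is above $a^+$, so $y\vee t\neq t^+$ by primality. Thus $y\le t$.

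Next, $e^+\nearrow(y,z)$, so $e\nearrow(y^-,y)$, where $(y^-,y)=(y,z)^-$. The element $y^-$ lies in $[u,t]$ and is not above $a$. It differs from $u$ because $y\ge a_2$. Hence $y^-\ge b$, and $y\ge a\vee b=t$. This gives $y=t$ and $z=t^+$. The only covers of $a$ in the polygon $[a,t^+]$ are $a^+$ and $a_2$. So $a_2$ is the only cover of $a$ in $[a,t]$.

Now $[a,t]\setminus\{a\}$ is contained in $[a_2,t^+]$, which is an interval of the same kind for the polygon $[a,t^+]$. By induction on $k$, for all polygons at once, $[a,t]$ has at most one element at height $k$ above $a$. So $[a,t]$ is a chain, and so is $[b,t]$. These chains have only $t$ in common, and both statements follow.
\end{proof}

A \emph{flip} of a path replaces a side of a polygon by the other side. By the presentation recalled in Section~\ref{sec:garside}, any two paths with the same ends are related by flips. Moreover, the graph becomes simply connected when a disc is glued along each polygon.

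\begin{prop}\label{prop:colours}
The edges can be coloured by a set $S$ in such a way that:
\begin{enumerate}
\item[(a)] each vertex has exactly one outgoing and one incoming edge of each colour;
\item[(b)] $e$ and $e^+$ have the same colour;
\item[(c)] the polygon spanned by edges of colours $i,j$ has sides coloured $iji\cdots$ and $jij\cdots$;
\item[(d)] left multiplication by $g\in G$ changes colours by a permutation $\lambda_g$ of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
For $e=(u,a)$, we define a map $\tau_e$ from the edges leaving $u$ to the edges leaving $a$. We put $\tau_e(e)=e^+$, and $\tau_e(u,b)=(a,a_2)$ in the notation of Lemma~\ref{lem:polygon}. The element $a_2$ determines $t^+$, hence $t$, hence $b$. So $\tau_e$ is a bijection, which we call the \emph{transport} along $e$. We claim that the transports along the two sides of a polygon agree. Let the polygon $[u,t]$ be spanned by $e$ and $f$. Let $u=a_0,a_1,\dots,a_m=t$ be the side beginning with $e$, and put $a_{m+1}=t^+$.

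We first follow $e$ and $f$. By Lemma~\ref{lem:polygon}(2) and induction on $k$, for $1\le k\le m$ their transports to $a_k$ are $(a_{k-1},a_k)^+$ and $(a_k,a_{k+1})$, and these edges span a polygon with a side beginning with $a_k,\dots,a_{m+1}$. The image of $e$ is the first of the two edges for odd $k$, and the second for even $k$. So at $t$, each of $e,f$ is sent to the successor of the last edge of its own side if $m$ is odd, and of the other side if $m$ is even. This description does not depend on the side that was followed.

Now let $h$ be a third edge leaving $u$. For a set $E$ of edges with the same origin, let $J(E)$ be the join of their ends. If $e_0\in E$, then $J(\tau_{e_0}(E))\ge J(E)$ by Lemma~\ref{lem:polygon}(2). Put $z=J(\{e,f,h\})$. By primality $z>t$, so we may fix an edge $h'$ leaving $t$ whose end is below $z$. Let $E$ be the transport of $\{e,f,h\}$ along either side. Then $J(E)\ge z$, so $h'\in E$ by primality. The end of the image of $e$ or of $f$ is above the end of $e^+$ or of $f^+$, and by primality neither of the latter is below $z$. So $h'$ is the image of $h$ along both sides. This proves the claim.

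By simple connectedness, the transport along an undirected path depends only on its ends. Let $S$ be the set of edges leaving $1$, and colour each edge by its transport to $1$. Then transports preserve colours, which gives (b), and (a) follows. The description of the transports of $e$ and $f$ gives (c). Left multiplication commutes with transports, which gives (d).
\end{proof}

For a word $\omega$ in $S$, we write $u\cdot\omega$ for the end of the path that starts at $u$ and is coloured $\omega$. Let $m_u(i,j)\ge 2$ be the length of the sides of the polygon $[u,u\cdot i\vee u\cdot j]$. Let $\Gamma_u$ be the Coxeter diagram of $m_u$: its vertex set is $S$, and $i,j$ are \emph{adjacent}, with label $m_u(i,j)$, when $m_u(i,j)\ge3$. Three observations will be used repeatedly.

First, by (d), \emph{all the labelled graphs $\Gamma_u$ are isomorphic}. We do not yet know that they are equal.

Secondly, Lemma~\ref{lem:polygon}(2) gives
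\begin{equation}\label{eq:slide}
m_{u\cdot i}(i,j)=m_u(i,j).
\end{equation}
Going back $m_v(i,j)$ steps from $v$ along edges alternately coloured $i$ and $j$, we therefore reach the bottom of a polygon with top $v$. So reversal preserves the polygons, the properties of the colouring, and the numbers $m_v(i,j)$.

Thirdly, call a path \emph{reduced} if no path obtained from it by flips, itself included, has two consecutive edges of the same colour. By Lemma~\ref{lem:line}(4), the ends of a reduced path form a simple pair. In particular, \emph{reduced paths have length at most $\ell(\Delta)$}.

\subsection{The change of the diagram along an edge}

\begin{lem}\label{lem:ribbon}
Let $i\ne j$ and $k\ne l$. If $(u,u\cdot i)\nearrow(w,w\cdot k)$ and $(u,u\cdot j)\nearrow(w,w\cdot l)$, then $m_u(i,j)=m_w(k,l)$.
\end{lem}

\begin{proof}
We first prove the following claim. If $(v,y)$ is simple and $y$ is above neither $v\cdot i$ nor $v\cdot j$, then $y_1=y\vee v\cdot i$ is above neither $v\cdot ii$ nor $v\cdot ij$.

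By primality, $y_1$ is above neither $v\cdot ii$ nor $v\cdot j$. Choose a lower cover $y_0\ge y$ of $y_1$, and write $(y_0,y_1)^+=(y_1,y_2)$. Then $(v,v\cdot i)\nearrow(y_0,y_1)$, so $y_2\ge v\cdot ii$ by Lemma~\ref{lem:parallel}. Suppose that $y_1\ge v\cdot ij$. Then $y_2\ge v\cdot ii\vee v\cdot ij\ge v\cdot j$, by Lemma~\ref{lem:polygon}(2). The path $y_0,y_1,y_2$ has only one colour, so it admits no flip and is the whole interval $[y_0,y_2]$. Hence $y_0\vee v\cdot j=y_2\ge v\cdot i$. This contradicts primality and proves the claim.

Let $c_r=u\cdot iji\cdots$, with $r$ letters, and $w_r=w\vee c_r$. By the claim and induction, $(c_r,w_r)$ is simple and $w_r$ is above neither $c_r\cdot i$ nor $c_r\cdot j$. So $w=w_0<w_1<w_2<\cdots$. For $m=m_u(i,j)$ we have
\[
w_m=w\vee u\cdot i\vee u\cdot j=w\cdot k\vee w\cdot l .
\]
Therefore $m_u(i,j)\le m_w(k,l)$. By Lemma~\ref{lem:parallel}, the two relations $\nearrow$ also hold for the edges of the same colours that end at $u$ and at $w$. Reversal now gives the opposite inequality.
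\end{proof}

\begin{prop}\label{prop:rules}
Let $i,j,k$ be distinct colours and $u\in G$.

\noindent(1) If $m_u(i,k)=m_u(j,k)=2$, then $m_{u\cdot k}(i,j)=m_u(i,j)$.

\noindent(2) If $m_u(i,k)=2$, then $m_{u\cdot k}(i,j)=2$ if and only if $m_u(i,j)=2$.

\noindent(3) Assume that $m_v(i,k)=2$ and $m_v(j,k)=3$ for all $v\in G$. If $m_u(i,j)=3$, then $m_{u\cdot k}(i,j)=3$.
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:ribbon} to the edges of colours $i,j$ leaving $u$ and $w=u\cdot k$.

(2) Assume that $m_u(i,j)=2$. Then $t=u\cdot i\vee u\cdot j\vee u\cdot k$ equals $u\cdot ij\vee u\cdot ik$. So $[u\cdot i,t]$ is a polygon with colours $j,k$. Both $u\cdot ki$ and $u\cdot kj$ are below $t$. If we had $m_{u\cdot k}(i,j)\ge3$, then $u\cdot kiji=u\cdot ikji$ would be below $t$, and this polygon would contain an edge of colour $i$. Hence $m_{u\cdot k}(i,j)=2$. The converse follows by reversal and~\eqref{eq:slide}.

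(3) Define $z$ by $z\cdot ij=u$, and put $w=z\cdot ijk=u\cdot k$. By~\eqref{eq:slide}, $m_z(i,j)=3$. The path coloured $ijk$ from $z$ admits no flip. So $(z,w)$ is simple, and $w$ is above neither $z\cdot j$ nor $z\cdot k$. On the other hand,
\[
w\cdot i=z\cdot ijik=z\cdot jijk,\qquad w\cdot j=z\cdot ikjk=z\cdot kijk .
\]
Thus $w\cdot i=w\vee z\cdot j$ and $w\cdot j=w\vee z\cdot k$. It follows that $(z,z\cdot j)\nearrow(w,w\cdot i)$ and $(z,z\cdot k)\nearrow(w,w\cdot j)$. Lemma~\ref{lem:ribbon} gives $m_w(i,j)=m_z(j,k)=3$.
\end{proof}

\subsection{The diagram is constant}

We treat first the underlying graph of $\Gamma_u$, and then the labels.

\begin{lem}\label{lem:triangle}
The underlying graph $T$ of $\Gamma_u$ does not depend on $u$.
\end{lem}

\begin{proof}
By~\eqref{eq:slide} and Proposition~\ref{prop:rules}(2), adjacency in $\Gamma_u$ and in $\Gamma_{u\cdot k}$ can differ only between two neighbours of $k$. The two diagrams are isomorphic, so they have equally many adjacent pairs of neighbours of $k$. It is therefore enough to show that the diagrams contain no triangle. The same count shows that if $k$ lies on a triangle of $\Gamma_u$, then it lies on a triangle of $\Gamma_{u\cdot k}$.

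Suppose that $k_1$ lies on a triangle of $\Gamma_{u_0}$. We define vertices $u_r=u_{r-1}\cdot k_r$ and colours $k_r$ such that $k_r$ lies on a triangle of $\Gamma_{u_{r-1}}$. Given $k_r$, choose a triangle of $\Gamma_{u_r}$ through $k_r$. Let $k_{r+1}$ be a vertex of this triangle different from $k_r$ and, if $r\ge2$, from $k_{r-1}$.

The path $u_0,u_1,u_2,\dots$ contains no side of length two, because $k_r$ and $k_{r+1}$ are adjacent in $\Gamma_{u_r}$, hence in $\Gamma_{u_{r-1}}$. It contains no longer side, because $k_{r+1}\neq k_{r-1}$. So it admits no flip, and all its initial segments are reduced. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:spherical}
The matrix $\mu(i,j)=\min_u m_u(i,j)$ is the Coxeter matrix of a finite Coxeter group.
\end{lem}

\begin{proof}
Consider a path whose colours spell a reduced word of the Coxeter group of $\mu$. Suppose that it contains a side with colours $i,j$. The length of this side is at least $\mu(i,j)$ by definition, and at most $\mu(i,j)$ because the word is reduced. So the flip is a braid move for $\mu$, and it produces another reduced word. Hence the path is reduced. The Coxeter group therefore has no element of length greater than $\ell(\Delta)$.
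\end{proof}

\begin{prop}\label{prop:constant}
We have $m_u=\mu$ for all $u\in G$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rules}(1), $\Gamma_u$ and $\Gamma_{u\cdot k}$ can differ only on the component of $T$ that contains $k$. They are isomorphic, so their restrictions to this component are isomorphic. Hence, for each component $C$ of $T$, the labellings of $C$ given by the $\Gamma_u$ lie in a single orbit of the automorphism group of the unlabelled graph $C$. By Lemma~\ref{lem:spherical} and the classification of finite Coxeter groups, $C$ is a tree. Its automorphism group has order at most two, unless $C$ is the star with three leaves. Suppose, for a contradiction, that $\Gamma_u$ and $\Gamma_{u\cdot k}$ differ on $C$. Then $k\in C$.

\emph{First case: $C$ has exactly one non-trivial automorphism $\theta$.} Exactly two labellings occur, and $\theta$ exchanges them. So $\theta$ preserves $\mu$, and $(C,\mu)$ has type $A_n$, $D_n$, $E_6$, $F_4$ or $I_2(m)$. Let $Z$ be the set of adjacent pairs on which the two labellings differ. It is non-empty and stable under $\theta$, and none of its elements is fixed by $\theta$. By~\eqref{eq:slide}, no pair in $Z$ contains $k$. This excludes $I_2(m)$. It also excludes $F_4$, where the two pairs exchanged by $\theta$ cover all four vertices. Hence all labels of $(C,\mu)$ equal $3$.

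Of two pairs in $Z$ exchanged by $\theta$, one therefore has label $3$ in $\Gamma_u$. Call it $\{i,j\}$, so that $m_u(i,j)=3\ne m_{u\cdot k}(i,j)$. By Proposition~\ref{prop:rules}(1), we may assume that $j$ is adjacent to $k$. Then $i$ is not, since $C$ is a tree. The pair $\{j,k\}$ is not in $Z$, so its label is $3$ in every $\Gamma_v$. This contradicts Proposition~\ref{prop:rules}(3).

\emph{Second case: $C$ is a star with centre $b$ and a set $L$ of three leaves.} The labels are not all equal to $3$, so every $\Gamma_v$ has a label at least $4$ on $C$. We build an infinite path coloured $bB_1bB_2b\cdots$, where each $B_r$ is a set of one or two leaves, read in any order. Let $B_0$ be any set of two leaves. When the $r$-th edge $(v,v\cdot b)$ of colour $b$ has been reached, choose a leaf $h_r$ with $m_v(b,h_r)\ge4$, and put
\[
B_r=\begin{cases}L\setminus B_{r-1}&\text{if }|B_{r-1}|=1,\\ (L\setminus B_{r-1})\cup\{h_r\}&\text{if }|B_{r-1}|=2.\end{cases}
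\]
Then $B_{r-1}\cap B_r\subseteq\{h_r\}$. If $|B_r|=1$, then $B_r=\{h_r\}$, and this set is disjoint from $B_{r-1}$ and from $B_{r+1}$.

Since leaves are not adjacent, reordering the blocks $B_r$ does not move the edges of colour $b$. Suppose that one of the reordered paths contains a side with colours $b$ and $i\in L$. This side has length at least $3$. If it is longer, it contains $bibi$ or $ibib$. Then some $B_r=\{i\}$ meets a neighbouring block, which is impossible. So the side is coloured $bib$ or $ibi$. In both cases it contains the $r$-th edge of colour $b$ for some $r$ with $i=h_r$. By~\eqref{eq:slide} its length is then at least $4$, a contradiction. Hence the only flips are reorderings of blocks, and all initial segments of the path are reduced. This is again a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{prop:easy}. For the other, let $A$ be the Artin--Tits group of $\mu$. By Propositions~\ref{prop:colours} and~\ref{prop:constant}, the maps $u\mapsto u\cdot i$ define a transitive right action of $A$ on the set $G$. This action is free. Indeed, a closed undirected path can be filled with polygons, so its colour word is a consequence of the braid relations. We may therefore define a bijection $\pi:G\to A$ by $g=1\cdot\pi(g)$. It maps $M$ onto the positive monoid of $A$. The permutations $\lambda_g$ preserve $\mu$, the map $g\mapsto\lambda_g$ is a morphism, and~\eqref{eq:cocycle} holds by Proposition~\ref{prop:colours}(d).

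It remains to identify the periods and $\Delta$. Let $i$ be an isolated vertex of $T$. For $j\neq i$ we have $(u,u\cdot i)\nearrow(u\cdot j,u\cdot ji)$. By Lemma~\ref{lem:parallel}, and since periods are constant along lines, all edges of colour $i$ have the same period.

Now let $i$ have a neighbour $j$, and suppose that some edge $(z\cdot j,z\cdot ji)$ has period at least $3$. The path coloured $jii$ from $z$ admits no flip and contains no frozen word. So $(z,z\cdot jii)$ is simple, and $z\cdot jii$ is not above $z\cdot jj$. Put $y=z\cdot i\vee z\cdot jii$. Since $y\ge z\cdot i\vee z\cdot j\ge z\cdot jij$, we have
\[
y\ge z\cdot jij\vee z\cdot jii=z\cdot ji\delta ,
\]
where $\delta$ is the lcm of $i$ and $j$ in $A$. But $\delta$, hence $j$, left divides $i\delta$. So $y\ge z\cdot jj$, which contradicts primality. Thus all edges of colour $i$ have period $2$.

The period is therefore a function $d$ of the colour, and the $\lambda_g$ preserve it. With $\Gamma=(S,\mu,d)$, the map $g\mapsto(\pi(g),\lambda_g)$ identifies $G$ with a regular subgroup of $A_\Gamma\rtimes\Aut(\Gamma)$. By Lemma~\ref{lem:line}(4) and (A2), $\pi$ maps $\Div\Delta$ onto $\Div{\Delta_\Gamma}$. Hence $\pi(\Delta)=\Delta_\Gamma$.
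\end{proof}

In particular, $G$ has finite index in $A_\Gamma\rtimes\Aut(\Gamma)$. So it is commensurable with a spherical Artin--Tits group, and is linear by~\cite{CW,Dig}. When all periods equal $2$, the hypothesis of the theorem amounts to Euclid's lemma.

\begin{cor}\label{cor:euclid}
For a homogeneous Garside monoid $(M,\Delta)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta$ is the join of the atoms, and an atom that left divides the join of two simple elements left divides one of them.
\item[(b)] The lattice $\Div\Delta$ is isomorphic to the weak order of a finite Coxeter system.
\item[(c)] $(M,\Delta)$ is of $\Gamma$-type for some $\Gamma$ with $d\equiv2$.
\end{enumerate}
\end{cor}

\begin{proof}
By (A1), (c) implies (b). In a finite Coxeter group, $w_0$ is the join of the generators, and the elements not above a generator $s$ form the interval $[1,sw_0]$. So (b) implies (a). Assume (a). For each atom $y$, there is a greatest simple element $\kappa(y)$ that is not above $y$. For an atom $x$, choose an atom $x'\not\le x^{-1}\Delta$. Since $x^{-1}\Delta$ is a lower cover of $\Delta$, it equals $\kappa(x')$. So $x\mapsto x'$ is injective. For $a$ simple, $xa$ is simple if and only if $a\le x^{-1}\Delta$, that is, if and only if $x'\not\le a$. This is the exchange property with $d\equiv2$, and the proof of Theorem~\ref{thm:main} gives (c).
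\end{proof}

\section{The finite quotients}\label{sec:quotients}

We now return to finite groups, and answer the following questions.

\begin{ques}\
\begin{enumerate}
\item[(a)] Does a homogeneous Garside monoid with the exchange property have a generating generated group? When is this group a section, and what is then the kernel?
\item[(b)] Which finite generated groups are sections of this kind?
\item[(c)] What are they when the diagram is connected?
\end{enumerate}
\end{ques}

\subsection{A generating generated group}

Let $(M,\Delta)$ be of $\Gamma$-type. Let $\psi:G\to W_\Gamma\rtimes\Aut(\Gamma)$ be the natural morphism, and put $W(M)=\psi(G)$. Extending the terminology of~\cite{CG}, we say that $(M,\Delta)$ has \emph{Property~$\CC$} if $\lambda_g=1$ for every frozen element $g$. For diagrams without edges, the next theorem goes back to~\cite{CG,Deh1}.

\begin{thm}\label{thm:quotient}
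(1) The pair $(W(M),\psi(X))$ is a generating generated group for $M$.

\noindent(2) We have $\psi(\Div\Delta)=W(M)$ if and only if Property~$\CC$ holds. In this case $W(M)$ is a section, and is a regular subgroup of $W_\Gamma\rtimes\Aut(\Gamma)$. The kernel of $\psi$ is then the normal closure of the frozen elements, and is isomorphic to the kernel of $A_\Gamma\to W_\Gamma$.
\end{thm}

\begin{proof}
(1) The first coordinate of a product of $k$ elements of $\psi(X)$ is a product of $k$ elements of $S$. By (A1) and (A2), $\psi$ is therefore injective and preserves lengths on $\Div\Delta$. In particular, the images of simple elements are left and right factors of $\psi(\Delta)$. Conversely, let $\psi(\Delta)=w_1w_2$ with additive lengths. Choose $a_1,a_2\in M$ with $\psi(a_r)=w_r$ and $\ell(a_r)=\ell(w_r)$. Then $\pi(a_1a_2)$ has the same length as $\Delta_\Gamma$, and the same image in $W_\Gamma$. By (A1) and (A2), $a_1a_2=\Delta$. So Proposition~\ref{prop:criterion} applies.

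(2) The group $W(M)$ projects onto $W_\Gamma$. So it equals $\psi(\Div\Delta)$ if and only if it is regular. A frozen element $g$ has image $(1,\lambda_g)$, so regularity implies Property~$\CC$.

Conversely, let $N$ be the normal closure of the frozen elements. In $G/N$, the inverse of each atom is a product of atoms. By Lemma~\ref{lem:line}(4), every element of $G/N$ is then represented by a simple element. Thus $|G/N|\le|W_\Gamma|\le|W(M)|$. If Property~$\CC$ holds, then $N\subseteq\ker\psi$. Hence $N=\ker\psi$, and $W(M)$ is regular. Finally, by regularity, $\ker\psi$ consists of the pairs $(a,1)$ with $a$ in the kernel of $A_\Gamma\to W_\Gamma$.
\end{proof}

\subsection{The classification of sections}

Let $(W,X)$ be a finite generated group whose weak order is a lattice, with greatest element $w_0$. Since $\ell(w)+\ell(w^{-1}w_0)=\ell(w_0)$ for all $w$, we have
\begin{equation}\label{eq:leftright}
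\ell(wx)-\ell(w)=\ell(xv)-\ell(v),\qquad\text{where }v=(wx)^{-1}w_0,
\end{equation}
and
\begin{equation}\label{eq:up}
\ell(xv)=\ell(v)+1\iff v\le x^{-1}w_0 .
\end{equation}

\begin{thm}\label{thm:sections}
For a finite generated group $(W,X)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The weak order is a lattice, and $w$ and $wx$ are comparable for all $w\in W$ and $x\in X$.
\item[(b)] $(W,X)$ is isomorphic to a regular subgroup of some $W_\Gamma\rtimes\Aut(\Gamma)$, with its natural generators.
\end{enumerate}
In this case the Cayley graph of $(W,X)$ is that of $(W_\Gamma,S)$, the monoid $M=M_{w_0,X}$ is of $\Gamma$-type with Property~$\CC$, and $W\cong W(M)$.
\end{thm}

\begin{proof}
If (b) holds, then $\pi$ is an isomorphism of directed Cayley graphs, by~\eqref{eq:cocycle}. Condition (a) depends only on this graph, and it holds for $W_\Gamma$.

Assume (a). Comparability means that $\ell(wx)-\ell(w)$ is always $1$ or $-\ell(x^{-1})$. By~\eqref{eq:leftright}, the same holds for $\ell(xv)-\ell(v)$. With~\eqref{eq:up}, this shows that for all $x\in X$ and $v\in W$,
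\begin{equation}\label{eq:dichotomy}
\text{exactly one of }\ v\le x^{-1}w_0\ \text{ and }\ x^{-1}\le v\ \text{ holds.}
\end{equation}
All elements strictly below $x^{-1}$ are below $x^{-1}w_0$, so $x^{-1}$ is not their join. Hence $x^{-1}$ has only one lower cover. In other words, all shortest words for $x^{-1}$ end with the same letter $p(x)$.

Let $x_1\in X$, and let $x_2\cdots x_d$ be a shortest word for $x_1^{-1}$. The element $w=x_3\cdots x_d$ has length $d-2<\ell(x_1^{-1})$, so $\ell(wx_1)=d-1$. Thus $x_3\cdots x_dx_1$ is a shortest word for $x_2^{-1}$, and $p(x_2)=x_1$. In particular $p$ is a permutation of $X$. Repeating the argument gives $p(x_{k+1})=x_k$ for all $k<d$. Put $x'=p^{-1}(x)$ and $d(x)=\ell(x^{-1})+1$. Then $d(x')=d(x)$, and $(x')^{[d(x)-1]}$ is a shortest word for $x^{-1}$. Now~\eqref{eq:up} and~\eqref{eq:dichotomy} say that $(M,\underline{w_0})$ has the exchange property. By Theorem~\ref{thm:main} it is of $\Gamma$-type, and its frozen elements are trivial in $W$.

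We next prove Property~$\CC$. Let $g$ be frozen, with $\pi(g)=s^d$ and $d=d(s)$. Let $t\in S\setminus\{s\}$, and let $c=tst\cdots$ have $m(s,t)-1$ letters. We have $sc=cr$, where $r=s$ if $m(s,t)$ is even and $r=t$ otherwise. In both cases $d(r)=d$. Put $h=\pi^{-1}(c)$ and $h'=\pi^{-1}(\lambda_g^{-1}(c))$. The equality $s^dc=cr^d$ and~\eqref{eq:cocycle} give $gh'=hg'$ with $g'$ frozen. So the simple elements $h$ and $h'$ have the same image in $W$, and they are equal. Thus $\lambda_g(c)=c$. The element $c$ has only one word, so $\lambda_g(t)=t$. As $t\neq s$ was arbitrary, $\lambda_g=1$.

By Theorem~\ref{thm:quotient}(2), $W(M)$ is regular and $W$ is a quotient of it. Both groups are in bijection with the simple elements, so they are isomorphic.
\end{proof}

The comparability condition is automatic in the following situation, which covers the groups with a sign character considered in the introduction.

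\begin{cor}\label{cor:sign}
Let $(W,X)$ be a finite generated group whose weak order is a lattice. Assume that $\ell(wx)\neq\ell(w)$ for all $w\in W$ and $x\in X$. The following are equivalent.
\begin{enumerate}
\item[(a)] The longest element $w_0$ is the join of $X$.
\item[(b)] $X=X^{-1}$.
\item[(c)] $(W,X)$ is isomorphic to a regular subgroup of $W_\Gamma\rtimes\Aut(\Gamma)$, with its natural generators, where $(W_\Gamma,S)$ is a finite Coxeter system.
\end{enumerate}
In particular, the Cayley graph of $(W,X)$ is then that of a finite Coxeter system.
\end{cor}

\begin{proof}
Assume (a). For $x\in X$, let $U_x$ be the set of $v$ with $\ell(xv)=\ell(v)+1$. The numbers $\ell(xv)-\ell(v)$, for $v\in W$, have sum zero. By~\eqref{eq:leftright} they are negative outside $U_x$. So $|U_x|\ge|W|/2$, and equality forces all the negative ones to be $-1$. By (a), some $y\in X$ is not below $x^{-1}w_0$. The set of elements above $y$ is $yU_y$, and it is disjoint from $U_x$ by~\eqref{eq:up}. Since also $|U_y|\ge|W|/2$, equality holds. Taking $v=x^{-1}$, we get $\ell(x^{-1})=1$. This proves (b).

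If (b) holds, then $\ell(wx)=\ell(w)\pm1$, so $w$ and $wx$ are comparable. Theorem~\ref{thm:sections} applies with $d\equiv2$ and gives (c). Finally, (c) implies (a), because the weak order of $W$ is then that of $W_\Gamma$.
\end{proof}

If every edge of the Cayley graph is an edge of the Hasse diagram, then $\ell(wx)=\ell(w)\pm1$ for all $w,x$, and $w=x^{-1}$ gives $X=X^{-1}$. So Corollary~\ref{cor:sign} determines all sections whose full Cayley graph is the Hasse diagram of the lattice of simple elements, with no further hypothesis.

\subsection{Connected diagrams and examples}

For a diagram without edges, listing the regular subgroups amounts to listing solutions of the Yang--Baxter equation. For a connected diagram the list is short. The next statement is the finite counterpart of the classification in~\cite{Die}.

\begin{prop}\label{prop:connected}
Let $\Gamma$ be connected with at least two vertices. Up to conjugation by $\Aut(\Gamma)$, the regular subgroups of $W_\Gamma\rtimes\Aut(\Gamma)$ are:
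\begin{enumerate}
\item[(a)] the Coxeter group $W_\Gamma$;
\item[(b)] in types $A_n$, $D_n$, $E_6$, $F_4$ and $I_2(m)$, the group $\{(w,\theta^{\ell(w)})\}$, where $\theta$ is a diagram automorphism of order two;
\item[(c)] in type $D_4$, the group $\{(w,\rho(w))\}$, where $\rho:W_\Gamma\to\Aut(\Gamma)\cong\mathfrak S_3$ sends the three leaves to one transposition and the centre to another.
\end{enumerate}
\end{prop}

\begin{proof}
These sets are subgroups, because the sign character and $\rho$ are unchanged by composition with a diagram automorphism. Let $R$ be regular, and let $H$ be its image in $\Aut(\Gamma)$. If $H$ is trivial, we get (a).

If $H=\{1,\theta\}$, then $R\cap W_\Gamma$ has index two in $R$ and in $W_\Gamma$. It is normal in both, so it is the kernel of a $\theta$-invariant character $W_\Gamma\to\{\pm1\}$. In the listed types, any two generators are linked by $\theta$ and by pairs with an odd label. So this character is the sign, and we get (b).

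Otherwise $\Gamma$ has type $D_4$ and $3$ divides $|H|$. Consider the image of $R$ under the morphism $(w,\theta)\mapsto(\rho(w),\theta)$. It is a subdirect product of $\mathfrak S_3$ and $H$. Its order divides $|R|=192$, so it is not divisible by $9$. By Goursat's lemma, it is the graph of an automorphism of $\mathfrak S_3$. This automorphism is inner, and we get (c).
\end{proof}

\begin{ex}
(1) In type $I_2(m)$, case (b) gives the cyclic group of order $2m$, generated by an element and its inverse. Its Garside monoid is $\langle a,b\mid a^m=b^m\rangle$.

\noindent(2) Let $\Gamma$ be the union of $A_{n-1}$, with $n\ge3$, and of $n$ isolated vertices with $d=p$. Let the braid group $B_n$ permute these vertices in the usual way. This makes $\mathbb Z^n\rtimes B_n$ a regular subgroup of $A_\Gamma\rtimes\Aut(\Gamma)$ with Property~$\CC$. Its section is $(\mathbb Z/p)^n\rtimes\mathfrak S_n$, generated by the adjacent transpositions and the $n$ basis vectors.
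\end{ex}

\begin{ex}\label{ex:sharp}
The hypotheses cannot simply be removed.

\noindent(1) Let $W$ be any finite group of order at least $5$, let $w_0\neq1$, and put $X=W\setminus\{1,w_0\}$. The weak order is a lattice of height two with at least three atoms, and $w_0$ is the join of $X$. Moreover $X=X^{-1}$ if $w_0^2=1$. Primality fails, so the Garside monoid is not of $\Gamma$-type.

\noindent(2) The Garside monoid $\langle a,b\mid a^2=b^3\rangle$, with $\Delta=a^2$, satisfies the condition of Definition~\ref{def:exchange} with $a'=b$, $b'=a$ and $d\equiv2$. It is not homogeneous, and its lattice of simple elements is a pentagon.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Bes} D.~Bessis, The dual braid monoid, Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003) 647--683.
\bibitem{BS} E.~Brieskorn and K.~Saito, Artin-Gruppen und Coxeter-Gruppen, Invent. Math. {\bf 17} (1972) 245--271.
\bibitem{Cho} F.~Chouraqui, Garside groups and Yang--Baxter equation, Comm. Algebra {\bf 38} (2010) 4441--4460.
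\bibitem{CG} F.~Chouraqui and E.~Godelle, Finite quotients of groups of I-type, Adv. Math. {\bf 258} (2014) 46--68. Numbering as in arXiv:1301.3707.
\bibitem{CW} A.~M.~Cohen and D.~B.~Wales, Linearity of Artin groups of finite type, Israel J. Math. {\bf 131} (2002) 101--123.
\bibitem{CM} M.~Cuntz and P.~M\"ucksch, Supersolvable simplicial arrangements, Adv. in Appl. Math. {\bf 107} (2019) 32--73.
\bibitem{Deh1} P.~Dehornoy, Coxeter-like groups for set-theoretic solutions of the Yang--Baxter equation, C. R. Math. Acad. Sci. Paris {\bf 351} (2013) 419--424; arXiv:1305.3900.
\bibitem{Deh2} P.~Dehornoy, Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs, Adv. Math. {\bf 282} (2015) 93--127.
\bibitem{DDGKM} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer and J.~Michel, Foundations of Garside Theory, EMS Tracts in Mathematics {\bf 22}, 2015.
\bibitem{DP} P.~Dehornoy and L.~Paris, Gaussian groups and Garside groups, two generalisations of Artin groups, Proc. London Math. Soc. {\bf 79} (1999) 569--604.
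\bibitem{Del} P.~Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, Invent. Math. {\bf 17} (1972) 273--302.
\bibitem{Die} C.~Dietzel, Groups of $\mathrm I_G$-type, arXiv:2505.13347.
\bibitem{Dig} F.~Digne, On the linearity of Artin braid groups, J. Algebra {\bf 268} (2003) 39--57.
\bibitem{DHT} F.~Dos Santos, C.~Hohlweg and A.~Trufanov, Weak order on groups generated by involutions, arXiv:2604.18822.
\bibitem{GV} T.~Gateva-Ivanova and M.~Van den Bergh, Semigroups of $I$-type, J. Algebra {\bf 206} (1998) 97--112.
\bibitem{JO} E.~Jespers and J.~Okni\'nski, Monoids and groups of $I$-type, Algebr. Represent. Theory {\bf 8} (2005) 709--729.
\bibitem{Mat} H.~Matsumoto, G\'en\'erateurs et relations des groupes de Weyl g\'en\'eralis\'es, C. R. Acad. Sci. Paris {\bf 258} (1964) 3419--3422.
\bibitem{Nag} K.~Nagano, Flip of lattices, arXiv:2605.09601.
\bibitem{Rum} W.~Rump, Right $l$-groups, geometric Garside groups, and solutions of the quantum Yang--Baxter equation, J. Algebra {\bf 439} (2015) 470--510.
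\bibitem{Ste} J.~R.~Stembridge, On the fully commutative elements of Coxeter groups, J. Algebraic Combin. {\bf 5} (1996) 353--385.
\end{thebibliography}
\end{document}
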